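\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\begin{document}
\title[Two-connected Calabi--Yau manifolds]{Two-connected Calabi--Yau manifolds with unbounded Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that in every dimension $n\geq4$ there are $2$-connected compact complex manifolds with trivial canonical bundle and unbounded Euler characteristic, as Clemens and Friedman showed for $n=3$. The Euler characteristic is also unbounded among compact complex $n$-folds with $b_1=b_2=b_3=0$, and among $3$-connected ones if $n\neq4,6$. In particular, there are infinitely many topological types of compact complex fourfolds whose rational cohomology lies in degrees $0$, $4$ and $8$.
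\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Alp\"oge--Claude construction \cite{AC,Engel} and its logarithmic transforms \cite{Log} give complex structures on $S^6$. This raises the question of which other highly connected manifolds are complex. When the Euler characteristic is zero there are many examples, beginning with those of Calabi and Eckmann \cite{CE}. The difficulty is to have $\chi\neq0$. The other classical examples with $\chi\ne0$ are again threefolds: by work of Clemens, Friedman \cite{Friedman} and Lu--Tian \cite{LT}, the connected sum of $k\geq2$ copies of $S^3\times S^3$ has a complex structure with trivial canonical bundle. These threefolds are obtained by contracting rational curves and smoothing the resulting nodes, a procedure special to dimension three. Taking products only reaches dimensions divisible by three. Our main result applies in all higher dimensions.

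\begin{theorem}\label{t:main}
Let $n\geq4$. Each of the following classes contains compact connected complex $n$-folds $X$ with $|\chi(X)|$ arbitrarily large:
\begin{enumerate}
\item[(a)] $2$-connected manifolds with holomorphically trivial canonical bundle;
\item[(b)] manifolds with $b_1=b_2=b_3=0$;
\item[(c)] $3$-connected manifolds, provided that $n\neq4,6$.
\end{enumerate}
\end{theorem}

Non-K\"ahler Calabi--Yau manifolds of unbounded topology were constructed in all dimensions $n\ge3$ by Hashimoto and Sano \cite{HS,Sano}, but their examples have large $b_2$. For $n=4,5$ we know of no manifold in the literature which belongs to class (a) and has $\chi\neq0$.

In dimension four, part (b) gives infinitely many manifolds whose rational cohomology, like that of the Clemens threefolds, is concentrated in the bottom, middle and top degrees. In this dimension we can also control the integral cohomology.

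\begin{theorem}\label{t:four}
For every integer $k\geq27$ there is a $2$-connected compact complex fourfold $X_k$ with Euler characteristic $6k$, signature $2k$, and
\begin{align*}
H^3(X_k;\ZZ)\cong H^5(X_k;\ZZ)\cong\ZZ^6,\qquad H^4(X_k;\ZZ)\cong\ZZ^{6k+10}.
\end{align*}
\end{theorem}

The geometric framework is due to Viaclovsky \cite{K3}, who used it in dimension three. He glues a family of annuli over a K3 surface to itself by an automorphism, and then replaces an elliptic curve by a Hopf surface, extending a construction of Tsuji \cite{Tsuji}. We add two ingredients. The first is a version of this \emph{Hopf transformation} in any dimension, with a criterion for a holomorphic volume form to extend across the new divisor without vanishing. The second is the use of abelian varieties. Their fundamental group is killed by a single surgery, as in the construction of homotopy spheres by Cappell and Shaneson \cite{CS}. The requirements on the homology and on the canonical bundle then become conditions on the roots of a polynomial.

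\begin{remark}
Our results fall short of integral $3$-connectedness when $n=4$ or $6$. The examples constructed for (b) have fundamental group $\ZZ/2$. The group $H^3(X_k)$ is the first cohomology of an ample divisor in an abelian threefold, so no choice of this divisor removes it.
\end{remark}

\subsection{Questions}
The following problems remain open here.
\begin{enumerate}
\item Are there infinitely many topological types of $3$-connected compact complex fourfolds?
\item The fourfolds $X_k$ have Todd genus zero. Can a compact complex fourfold with $b_2=0$ have nonzero Todd genus?
\item Is Theorem~\ref{t:main}(a) true for manifolds which satisfy the $\partial\bar\partial$-lemma?
\end{enumerate}

\subsection{Outline}
Section~\ref{back} describes the family of annuli and the Hopf transformation. The resulting manifold carries a circle action, which we use to find its fundamental group in Section~\ref{fund} and its cohomology in Section~\ref{hom}. In Section~\ref{auto} we construct the automorphisms and deduce both theorems.

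\section{Background}\label{back}

Let $Z$ be a connected projective manifold of dimension $m=n-1\geq3$, and let $G$ be an automorphism of $Z$ with a fixed point $o$. Let $M$ be a holomorphic line bundle such that
\begin{align*}
L=M\otimes G^*M^{-1}
\end{align*}
is ample. Let $\gamma$ be a section of $L$ whose zero divisor $C$ is smooth and does not contain $o$. Since $C$ is ample, it is connected. The fiber $L_o$ is canonically $\CC$, and we scale $\gamma$ so that $\gamma(o)=1$.

\begin{remark}\label{bundle}
The endomorphism $1-G^*$ of $H^2(Z)$ preserves the Hodge decomposition. If it is bijective over $\QQ$, then a multiple of any ample class is $c_1(L)$ for a suitable $M$. If it is bijective over $\ZZ$, then every ample class occurs.
\end{remark}

\subsection{The family of annuli}
The construction in \cite[Section~2]{K3} does not depend on the dimension, and we recall it. Fix a Hermitian metric on $M$. Choose $\ell\in\CC$ with $\re\ell>0$ so large that $|e^{-\ell}\gamma|<1$ on $Z$, and set
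\begin{align}\label{annuli}
\mathcal W=\{(p,x,y)\mid p\in Z,\ x\in M_p,\ y\in M_{G(p)}^{-1},\ xy=e^{-\ell}\gamma(p)\}.
\end{align}
This is a smooth $n$-fold, because $d\gamma\neq0$ along $C$. The subset $Q=\{|x|\leq1,\ |y|\leq1\}$ is compact. Its boundary consists of the two disjoint circle bundles $\{|x|=1\}$ and $\{|y|=1\}$ over $Z$.

A point with $y\neq0$ is determined by $(p,y)$, and a point with $x\neq0$ is determined by $(p,x)$. Hence the formulas $p'=G(p)$ and $x'=y^{-1}$ define a biholomorphism
\begin{align*}
\Phi:\{y\neq0\}\longrightarrow\{x\neq0\}.
\end{align*}
It maps $\{|y|=1\}$ onto $\{|x|=1\}$, and takes the side $|y|<1$ to the side $|x|>1$. Gluing the two boundary components of $Q$ by $\Phi$ therefore gives a compact complex manifold $V$.

The circle acts on $V$ by $(p,x,y)\mapsto(p,e^{i\theta}x,e^{-i\theta}y)$. Its fixed set is $D=\{x=y=0\}\cong C$, and the action is free elsewhere. An orbit in $Q$ is determined by $p$ and $|x|^2-|y|^2$. Thus
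\begin{align*}
Y=V/S^1
\end{align*}
is the mapping torus of $G$, and the image of $D$ is a copy of $C$ in one fiber. The annulus over $o$ closes up to an elliptic curve $E\subset V\setminus D$. Its image $c\subset Y$ is a section of $Y\to S^1$.

\subsection{The Hopf transformation}
Choose coordinates $z$ centered at $o$ and a frame of $M$ near $o$, and write $x=e^w$. A neighborhood of $E$ is then described by the identifications $w\sim w+2\pi i$ and
\begin{align*}
\Phi(z,w)=(G(z),\,w+\ell-\log\gamma(z)).
\end{align*}
Put $B=dG_o$. For $N\geq2$, we say that the data are \emph{linear to order $N$} if
\begin{align*}
G(z)=Bz+O(|z|^N),\qquad\gamma(z)=1+O(|z|^{N-1}).
\end{align*}
This always holds for $N=2$. Choose a matrix $K$ with $e^K=B$, let $\kappa_1,\dots,\kappa_m$ be its eigenvalues, and define the \emph{weights}
\begin{align}\label{weights}
\delta_j=\frac{\im(\kappa_j/\ell)}{\im(2\pi i/\ell)}.
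\end{align}
The denominator is positive, and the weights do not change when $\ell$ is multiplied by a positive number. We will assume that
\begin{align}\label{pinch}
\min\delta_j>0,\qquad N\min\delta_j-\max\delta_j>3.
\end{align}
Replacing $K$ by $K+2\pi i\nu I$ adds the integer $\nu$ to each weight. So \eqref{pinch} can always be arranged with $N=2$. To keep the canonical bundle trivial, we will instead fix $K$ and take $N$ large.

\begin{proposition}\label{hopf}
Suppose that the data are linear to order $N$ and satisfy \eqref{pinch}. Then there is a compact complex manifold $X$ with a smooth divisor $H$ such that $X\setminus H$ is biholomorphic to $V\setminus E$, and the following hold.
\begin{enumerate}
\item[(i)] The circle action extends to $X$ and is free on $H$. The quotient $Y'=X/S^1$ is the union of $Y\setminus c$ and a sphere $S^{2m-1}$ of codimension two. A meridian of this sphere is homotopic in $Y$ to $c$.
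\item[(ii)] If $Z$ is an abelian variety with origin $o$ and linear coordinates $z$, and $\tr K=2\pi i$, then the canonical bundle of $X$ is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
As in \cite[Section~4]{K3}, we perform the transformation in a linear model, transfer it to $V$ smoothly, and then extend the complex structure.

\emph{The linear model.} Let $\Phi_0(z,w)=(Bz,w+\ell)$. Let $V_0$ be the quotient of $\CC^m\times\CC$ by $\Phi_0$ and $w\mapsto w+2\pi i$, and let $E_0=\{z=0\}\subset V_0$. Write $\sigma=\re w$. We represent points of $V_0$ in the strip $-\re\ell\leq\sigma\leq0$. The functions
\begin{align*}
s=e^{-Kw/\ell}z,\qquad t=e^{2\pi iw/\ell}
\end{align*}
identify $(\CC^m\times\CC)/\langle\Phi_0\rangle$ with $\CC^m\times\CC^\times$. In these coordinates the translation $w\mapsto w+i\theta$ is
\begin{align*}
\tau_\theta(s,t)=(e^{-i\theta K/\ell}s,\ e^{-2\pi\theta/\ell}t).
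\end{align*}
Since the weights are positive, all eigenvalues of $-iK/\ell$ have positive real part. So there is an ellipsoid $\Sigma\subset\CC^m$ which every nonzero orbit of $e^{-i\theta K/\ell}$ crosses exactly once, transversally. It follows that
\begin{align*}
X_0=\big((\CC^m\setminus\{0\})\times\CC\big)/\langle\tau_{2\pi}\rangle
\end{align*}
is a complex manifold on which the circle acts freely, with quotient $\Sigma\times\CC$. Put $H=\{t=0\}$. Then $X_0\setminus H=V_0\setminus E_0$.

Choose $0<\delta<\min\delta_j$ and $\delta'>\max\delta_j$ with $N\delta-\delta'>3$. In the strip, \eqref{weights} gives
\begin{align}\label{sizes}
\|e^{Kw/\ell}\|=O(|t|^\delta),\qquad\|e^{-Kw/\ell}\|=O(|t|^{-\delta'})\qquad(|t|\leq1),
\end{align}
while $\|e^{-Kw/\ell}\|$ is bounded for $|t|\geq1$. Thus, for $s\in\Sigma$, we have $z\to0$ if and only if $t\to0$. Punctured neighborhoods of $E_0$ therefore correspond to punctured neighborhoods of $H$. A loop around $t=0$ lifts to a path from $w$ to $w+\ell$.

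\emph{Transfer to $V$.} Write
\begin{align*}
\Phi\Phi_0^{-1}(z,w)=(z+\alpha(z),\,w+\beta(z)),
\end{align*}
where $\alpha=O(|z|^N)$ and $\beta=O(|z|^{N-1})$ are holomorphic. Choose a smooth function $\rho(\sigma)$ which is $0$ near $\sigma=-\re\ell$ and $1$ near $\sigma=0$, and set
\begin{align*}
\Psi(z,w)=(z+\rho(\sigma)\alpha(z),\ w+\rho(\sigma)\beta(z)).
\end{align*}
Near the left edge of the strip we have $\Psi\Phi_0=\Phi\Psi$. Also, $\Psi$ commutes with imaginary translations of $w$, fixes $\{z=0\}$ pointwise, and has invertible derivative there. So it induces an $S^1$-equivariant diffeomorphism from a neighborhood of $E_0$ to a neighborhood of $E$. Using it, we glue a neighborhood of $H$ in $X_0$ to $V\setminus E$. The result is a closed smooth manifold $X$ satisfying (i).

\emph{The complex structure.} The $(0,1)$-vectors of the structure pulled back by $\Psi$ are those which annihilate the components of $\Psi$. They are spanned by the $\partial_{\bar z_j}$ and one further field $\partial_{\bar w}+a\cdot\partial_z+b\,\partial_w$, where
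\begin{align*}
(I+\rho\,d\alpha)a+\tfrac12\rho'(1+b)\alpha=0,\qquad
b+\rho\,d\beta(a)+\tfrac12\rho'(1+b)\beta=0.
\end{align*}
Near $z=0$ these equations determine smooth functions $a=O(|z|^N)$ and $b=O(|z|^{N-1})$ of $(z,\sigma)$. Both vanish near the edges of the strip.

In the coordinates $(s,t)$, the fields $\partial_{\bar z_j}$ and $\partial_{\bar s_j}$ have the same span. The field $\partial_w$ is linear, and $\partial_{\bar w}$ is a constant multiple of $\bar t\,\partial_{\bar t}$ modulo the $\partial_{\bar s_j}$. So the $(0,1)$-vectors are spanned by the $\partial_{\bar s_j}$ and $\partial_{\bar t}+\xi$, where $\xi$ is a constant multiple of
\begin{align*}
\bar t^{-1}\big((e^{-Kw/\ell}a)\cdot\partial_s+b\,\partial_w\big).
\end{align*}
By \eqref{sizes}, we have $\xi=O(|t|^{N\delta-\delta'-1})$, locally uniformly in $s$. A derivative in $s$ lowers the order of vanishing in $z$ by at most one and produces a factor $e^{Kw/\ell}$, so it preserves this bound. A derivative in $t$ or $\bar t$ preserves the order of vanishing in $z$ and costs a factor $|t|^{-1}$. Hence $\xi$ and its derivatives of order at most two tend to zero along $H$.

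The complex structure of $V\setminus E$ thus extends to a $C^2$ almost complex structure on $X$, which agrees with that of $X_0$ along $H$. Its Nijenhuis tensor vanishes by continuity. The Newlander--Nirenberg theorem holds for structures of class $C^{1,\epsilon}$ \cite{NW}, so $X$ is a complex manifold and $H$ is a complex hypersurface.

\emph{The volume form.} Under the hypotheses of (ii), let $dz=dz_1\wedge\dots\wedge dz_m$. This is a global form on $Z$, and it is $G$-invariant because $\det B=e^{\tr K}=1$. Consider
\begin{align*}
\Omega=dz\wedge\frac{dx}{x}=-dz\wedge\frac{dy}{y}.
\end{align*}
This form is independent of the frame of $M$. Up to sign it is the Poincar\'e residue form of the smooth hypersurface \eqref{annuli}, so it is holomorphic and nowhere zero on $\mathcal W$. It is preserved by $\Phi$ and descends to $V$.

Here $\alpha=0$, so $\Psi^*\Omega=dz\wedge dw+\rho'\beta\,dz\wedge d\sigma$. Since $\det e^{Kw/\ell}=t$, we find
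\begin{align*}
dz\wedge dw=t\,ds\wedge dw=\frac{\ell}{2\pi i}\,ds\wedge dt.
\end{align*}
For the same reason, $dz\wedge d\sigma=O(|t|^{-1})$ in the coordinates $(s,t)$. Finally $\beta=O(|t|^{(N-1)\delta})$, and $(N-1)\delta>3$. Thus $\Omega$ extends continuously across $H$ with nonzero limit. By the Riemann extension theorem, the extension is holomorphic.
\end{proof}

\section{Fundamental group}\label{fund}

From now on, $X$ is a manifold given by Proposition~\ref{hopf}. We regard $C$ as a subset of $Y'$.

\begin{proposition}\label{pi}
If $\pi_1(Z)$ is abelian, then
\begin{align*}
\pi_1(X)\cong\Coker\big(1-G_*:H_1(Z;\ZZ)\to H_1(Z;\ZZ)\big).
\end{align*}
\end{proposition}

\begin{proof}
The subsets $D\subset X$ and $C\subset Y'$ have real codimensions four and three, so removing them does not change the fundamental groups. The map $X\setminus D\to Y'\setminus C$ is a circle bundle. Its fiber is null-homotopic in $X$, since it can be moved to a fixed point. Hence $\pi_1(X)\cong\pi_1(Y')$.

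The group $\pi_1(Y\setminus c)=\pi_1(Y)$ is the semidirect product $\pi_1(Z)\rtimes_{G_*}\ZZ$, and $c$ generates the second factor. By Proposition~\ref{hopf}(i) and Van Kampen's theorem, $\pi_1(Y')$ is the quotient by the normal closure of $c$. This is the stated cokernel.
\end{proof}

\section{Cohomology}\label{hom}

The circle acts freely outside $D$, so
\begin{align}\label{euler}
\chi(X)=\chi(C)=\int_Z\frac{c(Z)\,c_1(L)}{1+c_1(L)}.
\end{align}
For an abelian variety this equals $(-1)^{m-1}L^m$. In general, when $M$ is replaced by $M^d$, it becomes a polynomial in $d$ with leading term $(-1)^{m-1}L^m d^m$. In particular it is unbounded.

\begin{proposition}\label{coh}
Take coefficients in $R$, where $R$ is $\ZZ$ or a field.
\begin{enumerate}
\item[(i)] If $1-G^*$ is bijective on $H^1(Z)$ and $H^2(Z)$, then $H^1(X)=H^2(X)=0$, and there is a natural exact sequence
\begin{align}\label{three}
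0\longrightarrow H^3(Z)^G\longrightarrow H^3(X)\longrightarrow H^1(C).
\end{align}
\item[(ii)] If $1-G^*$ is bijective on $H^k(Z)$ for all $0<k<2m$, then $H^k(X)\cong H^{k-2}(C)$ for $3\leq k\leq2m-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Y^\circ=Y\setminus c$. Since $c$ has codimension $2m$, we have $H^k(Y)\cong H^k(Y^\circ)$ for $k\leq2m-2$. By the Thom isomorphism, $H^k(Y',Y^\circ)$ vanishes unless $k=2$ or $k=2m+1$. The connecting map $H^1(Y^\circ)\to H^2(Y',Y^\circ)=R$ is evaluation on $c$, so it is onto. Therefore
\begin{align}\label{compare}
H^1(Y')\cong H^1(Z)^G,\qquad H^k(Y')\cong H^k(Y)\quad(2\leq k\leq2m-2).
\end{align}
The groups $H^k(Y)$ are given by the Wang sequence
\begin{align}\label{wang}
0\to\Coker(1-G^*\mid H^{k-1}(Z))\to H^k(Y)\to\Ker(1-G^*\mid H^k(Z))\to0.
\end{align}

The orbit map $X\to Y'$ has two nonzero direct image sheaves. In degree zero it has the constant sheaf $R$. In degree one it has the extension by zero of the constant sheaf on $Y'\setminus C$. Its Leray spectral sequence is thus the Smith--Gysin sequence
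\begin{align}\label{gysin}
H^{k-2}(Y',C)\to H^k(Y')\to H^k(X)\to H^{k-1}(Y',C)\to H^{k+1}(Y').
\end{align}

In case (i), \eqref{compare} and \eqref{wang} give $H^1(Y')=H^2(Y')=0$ and $H^3(Y')\cong H^3(Z)^G$. Since $C$ is nonempty and connected, it follows that
\begin{align*}
H^0(Y',C)=H^1(Y',C)=0,\qquad H^2(Y',C)\cong H^1(C).
\end{align*}
Now apply \eqref{gysin} with $k=1,2,3$.

In case (ii), $H^k(Y')=0$ for $1\leq k\leq2m-2$. Since $m\geq3$, Poincar\'e duality shows that $Y'$ has the cohomology of $S^{2m+1}$. For $3\leq k\leq2m-1$, the sequence \eqref{gysin} then gives $H^k(X)\cong H^{k-1}(Y',C)\cong H^{k-2}(C)$.
\end{proof}

If the hypothesis of (i) holds over every field, then $H_2(X;\ZZ)=0$ by the universal coefficient theorem.

\section{The automorphisms}\label{auto}

Put $\zeta=e^{\pi i/3}$, so that $\zeta^2=\zeta-1$ and $1-\zeta=\bar\zeta$. Let
\begin{align*}
A=(\CC/\ZZ[\zeta])^m,
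\end{align*}
and let $o$ be the origin. If $p\in\ZZ[\zeta][x]$ is monic of degree $m$ and $p(0)$ is a unit, its companion matrix defines an automorphism $G_p$ of $A$. Let $\lambda_1,\dots,\lambda_m$ be the roots of $p$. The eigenvalues of $G_p^*$ on $H^k(A)$ are the products $\mu$ of $k$ entries of the list
\begin{align*}
\lambda_1,\dots,\lambda_m,\bar\lambda_1,\dots,\bar\lambda_m.
\end{align*}
If each $1-\mu$ is an algebraic unit, then $1-G_p^*$ has determinant $\pm1$ on $H^k(A;\ZZ)$. It is then bijective with any coefficients.

\subsection{Trivial canonical bundle}
Call $p$ \emph{admissible} if its roots have logarithms $\kappa_1,\dots,\kappa_m$ which add up to $2\pi i$ and lie strictly on one side of a real line through the origin.

\begin{lemma}\label{real}
The polynomials $x^3-x-1$ and $x^4+x^3-2x^2+1$ are admissible. For each of them the roots are distinct, and all the numbers $1-\lambda_i$ and $1-\lambda_i\lambda_j$, including those with $i=j$, are units.
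\end{lemma}

\begin{proof}
In both cases the product of the roots is $1$, and $p(1)$ and $p(-1)$ are $\pm1$. So $1-\lambda_i$ and $1-\lambda_i^2$ are units.

For the cubic, $1-\lambda_i\lambda_j=1-\lambda_k^{-1}$ is a unit when $i,j,k$ are distinct. The roots are $\lambda>1$ and $\lambda^{-1/2}e^{\pm i\theta}$, with $0<\theta<\pi$. The logarithms
\begin{align*}
\log\lambda,\qquad-\tfrac12\log\lambda+i\theta,\qquad-\tfrac12\log\lambda+i(2\pi-\theta)
\end{align*}
have sum $2\pi i$ and arguments in $[0,\pi)$, so the cubic is admissible.

For the quartic, $(1-\lambda_1\lambda_2)(1-\lambda_3\lambda_4)=2-(\lambda_1\lambda_2+\lambda_3\lambda_4)$. Hence $\prod_{i<j}(1-\lambda_i\lambda_j)$ is the value at $2$ of the resolvent cubic $y^3+2y^2-4y-9$. This value is $-1$.

Sign changes show that the quartic has roots $-r_1$ and $-r_2$ with
\begin{align*}
1.90<r_1<1.91,\qquad0.67<r_2<0.68.
\end{align*}
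The other two roots have sum $r_1+r_2-1$ and product $(r_1r_2)^{-1}$. They are therefore $e^{-\eta\pm i\theta}$, where
\begin{align*}
\eta=\tfrac12\log(r_1r_2)>0.12,\qquad
\cos\theta=\tfrac12(r_1+r_2-1)\sqrt{r_1r_2}\in(0.88,0.91).
\end{align*}
We may take $0<\theta<\frac12$. The four logarithms
\begin{align*}
\log r_1+\pi i,\qquad\log r_2+\pi i,\qquad-\eta+i\theta,\qquad-\eta-i\theta
\end{align*}
have sum $2\pi i$. Since $\log r_1<0.65$, the linear function $\im\kappa-\frac92\re\kappa$ is positive on each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
First let $n=4$ or $5$. Take $Z=A$ and $G=G_p$, where $p$ is the polynomial of degree $n-1$ in Lemma~\ref{real}. Let $K$ be the logarithm of $B$ with the eigenvalues $\kappa_j$ found there. These lie in a half-plane $\{\kappa\mid\im(\kappa/\ell_0)>0\}$. So does their sum $2\pi i$, which means that $\re\ell_0>0$. The weights \eqref{weights} for $\ell_0$ are positive. Fix $N$ so that \eqref{pinch} holds.

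By Remark~\ref{bundle}, choose $M$ with $L$ ample, and replace it by a high power. Then the sections of $L$ realize all $N$-jets at $o$, and those with zero $N$-jet have no common zero other than $o$. By Bertini's theorem, a general section $\gamma$ whose $N$-jet is the constant $1$ has a smooth zero divisor. Since $G$ is linear, the data are linear to order $N$. Finally, let $\ell$ be a large positive multiple of $\ell_0$.

The manifold $X$ has trivial canonical bundle by Proposition~\ref{hopf}(ii). It is $2$-connected by Lemma~\ref{real} and Propositions~\ref{pi} and~\ref{coh}. By \eqref{euler}, $|\chi(X)|=L^m$ can be made arbitrarily large.

The Clemens threefolds have the same properties for $n=3$. Products with Clemens threefolds now give every $n\geq6$.
\end{proof}

\subsection{Vanishing of the third Betti number}

\begin{lemma}\label{pisot}
For every $m\geq3$ there is a monic polynomial $p\in\ZZ[x]$ of degree $m$ with $p(0)=(-1)^m$, $p(1)=-1$, and $\lambda_i\lambda_j\neq1$ for all $i,j$.
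\end{lemma}

\begin{proof}
For a large positive integer $d$, put
\begin{align*}
p(x)=x^m-\big(2+(-1)^m\big)x+(-1)^m-d\,x\prod_{j=1}^{m-2}(jx-1).
\end{align*}
This has the required values at $0$ and $1$. It has a real root near each of $0,1,\frac12,\dots,\frac1{m-2}$, and one large positive root $\lambda_1$. The product of the roots is $1$, so the root near $0$ is positive. Since $p(1)<0$, an odd number of roots exceed $1$. Thus $\lambda_2,\dots,\lambda_m\in(0,1)$. It follows that $\lambda_i\lambda_j<1$ for $i,j\geq2$. Since $m\geq3$ and the product of all the roots is $1$, we also have $\lambda_1\lambda_j>1$ for every $j$.
\end{proof}

\begin{remark}
This polynomial is admissible: take $\kappa_1=\log\lambda_1+2\pi i$, and $\kappa_j=\log\lambda_j$ for $j\geq2$. So the proof of part (a) gives simply connected $n$-folds with trivial canonical bundle, $b_2=0$ and unbounded $|\chi|$ for every $n\geq4$, without taking products.
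\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Take $Z=A$ and $G=G_p$, with $p$ as in Lemma~\ref{pisot}. Let $\iota=-1$ on $A$. Choose a line bundle $M_1$ such that $L_1=M_1\otimes G^*M_1^{-1}$ is ample, and put
\begin{align*}
M=M_1\otimes\iota^*M_1,\qquad\text{so that}\qquad L=L_1\otimes\iota^*L_1.
\end{align*}
Exchanging the factors lifts $\iota$ to $M$ and $L$. These lifts act trivially on the fibers over the fixed points of $\iota$.

For $P\in\Pic^0(A)$ the bundle $P\otimes\iota^*P$ is trivial. So each section $\vartheta$ of $L_1\otimes P$ gives an invariant section $\vartheta\otimes\iota^*\vartheta$ of $L$. The divisors of the sections $\vartheta$ include all translates of one effective divisor, so the invariant sections have no common zero. By Bertini's theorem we can choose an invariant $\gamma$ whose divisor is smooth and misses the fixed points of $\iota$. Construct $X$ with $N=2$, using an invariant metric and an invariant frame near $o$.

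The map $(p,x,y)\mapsto(-p,-\iota x,-\iota y)$ preserves $Q$ and each of its boundary components, and commutes with $\Phi$. It has no fixed point, because $x\neq0$ over the fixed points of $\iota$. It therefore induces a free involution of $V$, which commutes with the circle action.

Near $E$ the involution is $(z,w)\mapsto(-z,w+\pi i)$. This commutes with $\Psi$, since $\alpha=0$ and $\beta$ is even. In the coordinates $(s,t)$ it is $\tau_\pi$ followed by $s\mapsto-s$. This linear map has square $\tau_{2\pi}$ and expands $s$, so it induces a free involution of $X_0$. We obtain a free holomorphic involution of $X$. Let $\overline X$ be the quotient.

By Propositions~\ref{pi} and~\ref{coh}, $X$ is simply connected and $b_2(X)=0$. The involution acts by $-1$ on $H^3(A;\QQ)$. It also acts by $-1$ on $H^1(C;\QQ)$, which equals $H^1(A;\QQ)$ by the Lefschetz hyperplane theorem. By \eqref{three}, it has no nonzero invariants in $H^3(X;\QQ)$. Thus $b_1(\overline X)=b_2(\overline X)=b_3(\overline X)=0$. Finally, $|\chi(\overline X)|=L^m/2$ is unbounded as $M_1$ is replaced by its powers.
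\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
There is a projective K3 surface $S$ with an automorphism $g$ which has a fixed point and for which $1-g^*$ is bijective on $H^2(S;\ZZ)$. The example is McMullen's; see \cite[Sections~1.2 and~7]{K3}.

For odd $n=2r+1\geq5$, take $Z=S^r$ and $G=g\times\dots\times g$. Let $C$ be a general member of a very ample system $|L|$, and construct $X$ with $N=2$. The manifold $Z$ is simply connected and has no odd cohomology, and $C$ is simply connected by the Lefschetz theorem. Proposition~\ref{pi} gives $\pi_1(X)=1$, and Proposition~\ref{coh}(i) gives $H^2(X)=H^3(X)=0$ over every field. So $X$ is $3$-connected, and \eqref{euler} shows that $|\chi(X)|$ is unbounded.

For even $n\geq8$, multiply an example of dimension $n-3$ by a complex $S^6$.
\end{proof}

\subsection{A complex Cappell--Shaneson polynomial}
For Theorem~\ref{t:four} we need an automorphism of an abelian threefold whose mapping torus has the integral homology of $S^1\times S^6$.

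\begin{lemma}\label{cs}
Let $p(x)=x^3-x^2+x-\zeta$. Then $1-G_p^*$ is bijective on $H^k(A;\ZZ)$ for $1\leq k\leq5$.
\end{lemma}

\begin{proof}
We have $\lambda_1\lambda_2\lambda_3=\zeta$, so the six eigenvalues on $H^1(A)$ are units with product $1$. Up to inversion and complex conjugation, the eigenvalues in degrees $1$ to $5$ are
\begin{align*}
\lambda_i,\qquad\zeta/\lambda_i,\qquad\lambda_i\bar\lambda_j,\qquad\zeta,\qquad\zeta\bar\lambda_j/\lambda_i.
\end{align*}
Let $\lambda$ be a root of $p$. The numbers $p(1)=1-\zeta$ and $p(\zeta)=\zeta^2(\zeta-1)$ are units. Hence so are $1-\lambda$ and $\lambda-\zeta$. This handles the first, second and fourth types. For the other two, put
\begin{align*}
p_1(x)&=\prod_j(1-x\bar\lambda_j)=1-x+x^2-\bar\zeta x^3,\\
p_2(x)&=\prod_j(x-\zeta\bar\lambda_j)=x^3-\zeta x^2+\zeta^2x-\zeta^2.
\end{align*}
Comparing coefficients gives
\begin{align*}
p+p_1=\zeta(x^3-\zeta),\qquad p-p_2=(\zeta-1)(x-1)(x-\zeta).
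\end{align*}
Since $\lambda^3-\zeta=\lambda^2-\lambda$, we conclude that
\begin{align*}
p_1(\lambda)=\zeta\lambda(\lambda-1),\qquad p_2(\lambda)=(1-\zeta)(\lambda-1)(\lambda-\zeta).
\end{align*}
Both are units, and therefore so are all their factors $1-\lambda\bar\lambda_j$ and $\lambda-\zeta\bar\lambda_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:four}]
Take $Z=A$ with $m=3$, and $G=G_p$ as in Lemma~\ref{cs}. The product polarization identifies the N\'eron--Severi group of $A$ with the Hermitian $3\times3$ matrices $h$ over $\ZZ[\zeta]$. Ample classes correspond to positive definite matrices, and the cube of the class $h$ is $6\det h$; see \cite[Section~5.2]{BL}. Consider
\begin{align*}
h=\begin{pmatrix}2&1&0\\1&3&v\\0&\bar v&d\end{pmatrix},\qquad\det h=5d-2|v|^2,
\end{align*}
with $v\in\ZZ[\zeta]$ and $d\in\ZZ$. The norms $|v|^2=0,1,3,4,7$ represent all residues modulo $5$. So we can arrange $\det h=k$ with $|v|^2\leq7$. The leading principal minors of $h-I$ are then $1$, $1$ and
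\begin{align*}
d-1-|v|^2=\tfrac15\big(k-5-3|v|^2\big),
\end{align*}
which is positive for $k\geq27$.

By Remark~\ref{bundle}, choose $M$ so that $L$ has class $h$. Since $h=I+(h-I)$, we can write $L=L_1\otimes L_2$ with both factors ample. For general $P\in\Pic^0(A)$, each of $L_1\otimes P$ and $L_2\otimes P^{-1}$ is a general translate of the corresponding factor. So a given point of $A$ is a base point of neither. Thus $L$ has no base points, and a general $C\in|L|$ is smooth and misses $o$. Let $X_k$ be the resulting manifold, constructed with $N=2$.

By Propositions~\ref{pi} and~\ref{coh}, $X_k$ is $2$-connected and $H^j(X_k;\ZZ)\cong H^{j-2}(C;\ZZ)$ for $j=3,4,5$. By \eqref{euler}, $\chi(X_k)=\chi(C)=6k$. The Lefschetz theorem gives $H_1(C;\ZZ)\cong\ZZ^6$. So the cohomology of $C$ is torsion-free, and $b_2(C)=6k+10$.

Finally, $X_k$ is spin and has a nontrivial smooth circle action, so its $\hat A$-genus vanishes \cite{AH}. Since $c_1=0$, this genus is $(3c_2^2-c_4)/720$, and hence $c_2^2=2k$. The signature is $(3c_2^2+14c_4)/45=2k$.
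\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} M. F. Atiyah and F. Hirzebruch, \emph{Spin-manifolds and group actions}, Essays on Topology and Related Topics, Springer, 1970, 18--28.
\bibitem{BL} C. Birkenhake and H. Lange, \emph{Complex Abelian Varieties}, second ed., Springer, 2004.
\bibitem{CE} E. Calabi and B. Eckmann, \emph{A class of compact, complex manifolds which are not algebraic}, Ann. of Math. \textbf{58} (1953), 494--500.
\bibitem{CS} S. E. Cappell and J. L. Shaneson, \emph{There exist inequivalent knots with the same complement}, Ann. of Math. \textbf{103} (1976), 349--353.
\bibitem{AC} Claude and L. Alp\"oge, \emph{The $(3,4,\infty)$ modular family of $2$-tori, completed at its three special points, is a complex structure on $S^6$}, preprint, 2026, \url{https://alpo.ge/s6.pdf}.
\bibitem{Engel} P. Engel, \emph{Complex structures on $S^6$}, arXiv:2609.38442, 2026.
\bibitem{Friedman} R. Friedman, \emph{On threefolds with trivial canonical bundle}, Complex Geometry and Lie Theory, Proc. Sympos. Pure Math. \textbf{53}, Amer. Math. Soc., 1991, 103--134.
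\bibitem{HS} K. Hashimoto and T. Sano, \emph{Examples of non-K\"ahler Calabi--Yau $3$-folds with arbitrarily large $b_2$}, Geom. Topol. \textbf{27} (2023), 131--152.
\bibitem{LT} P. Lu and G. Tian, \emph{The complex structures on connected sums of $S^3\times S^3$}, Manifolds and Geometry (Pisa, 1993), Cambridge Univ. Press, 1996, 284--293.
\bibitem{NW} A. Nijenhuis and W. B. Woolf, \emph{Some integration problems in almost-complex and complex manifolds}, Ann. of Math. \textbf{77} (1963), 424--489.
\bibitem{Sano} T. Sano, \emph{Examples of non-K\"ahler Calabi--Yau manifolds with arbitrarily large $b_2$}, J. Topol. \textbf{14} (2021), 1448--1460.
\bibitem{Tsuji} H. Tsuji, \emph{Complex structures on $S^3\times S^3$}, Tohoku Math. J. \textbf{36} (1984), 351--376.
\bibitem{Log} J. Viaclovsky, \emph{Logarithmic transformations on the six-sphere}, arXiv:2610.39102, 2026.
\bibitem{K3} J. Viaclovsky, \emph{K3 surfaces and the six-sphere}, arXiv:2612.35660, 2026.
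\end{thebibliography}
\end{document}
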